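\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\hH}{\widehat H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[The nilpotent section conjecture at finite level]{The nilpotent section conjecture at finite level for finite group actions on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Let a non-trivial finite group act faithfully on a complex projective curve of positive genus. We show that the fixed points are determined by the $2$-nilpotent sections which lift to $4$-nilpotent sections, and that both numbers are optimal. For $p$-groups the $2$-nilpotent section map is already a bijection unless there are exactly two or three fixed points. For groups of prime order we find every $n$ for which the $n$-nilpotent section map is a bijection, and we prove that no single $n$ works for all $p$-groups. We also correct the statement of the nilpotent section conjecture for groups whose order is not a prime power.
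\end{abstract}
\maketitle

\section{Introduction}

We index the closed lower central series of a profinite group $\pi$ by $[\pi]_0=\pi$, $[\pi]_{n+1}=\overline{[[\pi]_n,\pi]}$ and $[\pi]_\infty=\bigcap_n[\pi]_n$, so that $\pi/[\pi]_n$ has class at most $n$. Let $X$ be a smooth connected projective curve of positive genus over $\mathbb C$ with a faithful action of a finite group $G\neq1$. The orbifold fundamental group $\Gamma=\pi_1(X,G)$ is an extension of $G$ by $\pi_1(X)$. Complete it at a set of primes $\Sigma$ containing the set $\Omega$ of prime divisors of $|G|$. For $0\leq n\leq\infty$ we obtain an extension
\begin{equation}\label{ext}
1\longrightarrow\pi_1^\Sigma(X)/[\pi_1^\Sigma(X)]_n\longrightarrow\pi_1^\Sigma(X,G)/[\pi_1^\Sigma(X)]_n\longrightarrow G\longrightarrow1.
\end{equation}
Its sections will be called sections \emph{of level $n$}, and $S_n$ will denote the set of their conjugacy classes under the kernel. If $x$ lies in the set $X^G$ of fixed points, the stabiliser of a lift of $x$ to the universal cover defines a section $s_x:G\to\Gamma$. This gives maps
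$$s^n:X^G\longrightarrow S_n,$$
whose values we call \emph{geometric}. In P\'al's paper \cite{Pa2} the set $S_n$ and the map $s^n$ are written $S(\mathbf E^\Sigma(X,G)_n)$ and $s^{n,\Sigma}_{X,G}$.

The kernel of (\ref{ext}) is the product of its Sylow subgroups. Hence $S_n=\prod_pS_n^p$, where $S_n^p$ is defined using the pro-$p$ part of the kernel only. The factors with $p\notin\Omega$ are singletons by the Schur--Zassenhaus theorem. Choosing a fixed point separately for every prime we get a map
$$\mathbf s^n:(X^G)^\Omega\longrightarrow S_n$$
whose restriction to the diagonal is $s^n$. For $p$-groups the two maps are the same.

The main theorem of \cite{Pa2}, which continues \cite{Pa1}, asserts that $s^\infty$ is a bijection. Our first result shows that the first four steps of the lower central series suffice, for every group and every curve.

\begin{thm}\label{A}
\textup{(a)} The map $\mathbf s^2$ is a bijection from $(X^G)^\Omega$ onto the image of $S_4\to S_2$. In particular $G$ has a fixed point if and only if $S_4$ is non-empty.

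\textup{(b)} The map $\mathbf s^\infty:(X^G)^\Omega\to S_\infty$ is a bijection.

\textup{(c)} The numbers $2$ and $4$ are optimal: $\mathbf s^1$ need not be injective, and there are actions with $X^G=\emptyset$ and $S_3\neq\emptyset$.
\end{thm}

Part (b) agrees with Theorem 1.1 of \cite{Pa2} for $p$-groups, and corrects it for other groups. For example the group of sixth roots of unity, acting on the curve $y^2=x^6-1$ through the coordinate $x$, has two fixed points, whereas $|S_\infty|=4$. The reduction in \cite[Proposition 2.5]{Pa2} attaches a fixed point to every section, but it does not show that the section is conjugate to the one defined by that point. We do not rely on the conclusion of this reduction.

At finite level P\'al showed that the image of $S_2\to S_1$ is $s^1(X^G)$ when $|G|=2$, and stated the same for $2$-groups with at least three fixed points \cite[Theorem 1.3, Corollary 1.4]{Pa2}. His model was Wickelgren's theorem for real curves \cite{Wi}, which rests on an obstruction studied by Ellenberg and Zarhin \cite{Za}. We settle this question for all $p$-groups. Moreover in most cases no lifting condition is needed at level two.

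\begin{thm}\label{B} Let $G$ be a $p$-group.

\textup{(a)} If $|X^G|\notin\{2,3\}$ then $s^2:X^G\to S_2$ is a bijection.

\textup{(b)} The image of $S_3\to S_1$ is $s^1(X^G)$.

\textup{(c)} The image of $S_2\to S_1$ is $s^1(X^G)$ if and only if $|X^G|\neq3$ or $|G|=3$.
\end{thm}

For groups of prime order we can treat every level. Recall that a $p$-group never has exactly one fixed point (see Lemma \ref{V}).

\begin{thm}\label{C} Let $G$ have prime order $p$, let $\nu=|X^G|$, and let $1\leq n<\infty$. If $\nu\geq5$ then $s^n$ is a bijection if and only if $n$ is even. If $\nu\leq4$ then $s^n$ is a bijection if and only if $n\geq n_0$, where $n_0$ is given by the table
$$\begin{array}{c|c|cc|cc|cc}
\nu&0&2&2&3&3&4&4\\
p&\text{any}&2&\geq3&3&\geq5&2&\geq3\\ \hline
n_0&1&2&4&1&3&1&2
\end{array}$$
In particular $s^4$ is always a bijection.
\end{thm}

One might hope that $s^4$, or some other $s^n$, is a bijection for all $p$-groups. This is false, so the lifting condition in Theorem \ref{A} cannot be avoided.

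\begin{thm}\label{D} For every integer $n\geq1$ there are a prime $p$ and an action of a cyclic group of order $p$ or $p^2$ for which $s^n$ is not surjective.
\end{thm}

For $p$-groups of order greater than $p$ and $n\geq3$ we do not determine the least $m$ such that the image of $S_m\to S_n$ is geometric.

Our method is to replace the fundamental group by its truncated group rings, and to apply the localisation argument of Smith theory to the resulting local systems. Related constructions with unipotent fundamental groups were used for cycle classes of sections by Esnault and Wittenberg \cite{EW}, and $2$-nilpotent obstructions to the existence of sections are studied in \cite{LLSS}. To return from the group ring to the group we prove truncated forms of a lemma of Coleman \cite{Co}. The proof for groups of prime order follows the approach of Browder \cite{Br} to spectral sequences of Hopf algebras. The related question of the module structure of free Lie algebras is treated by other methods in \cite{BS}.

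\begin{cont} Section 2 reduces parts (a) and (b) of Theorem \ref{A} to $p$-groups. Section 3 proves the section conjecture for truncated group rings. These two parts and Theorem \ref{B} are deduced in Section 4. Section 5 contains the truncated Coleman lemma for groups of prime order, and Section 6 the proof of Theorem \ref{C}. The examples for Theorems \ref{A}(c) and \ref{D} are constructed in Section 7.
\end{cont}

\section{Reduction to the case of a $p$-group}

We will often use that the stabiliser of a point of $X$ is cyclic.

\begin{prop}\label{red} If parts \textup{(a)} and \textup{(b)} of Theorem \ref{A} hold for groups of prime power order, then they hold for all $G$.
\end{prop}
\begin{proof} Let $(m,n)$ be $(4,2)$ or $(\infty,\infty)$. Restricting the $p$-component to a Sylow $p$-subgroup shows that $\mathbf s^n$ is injective. Clearly its values lift to $S_m$.

Conversely let $(s_p)_{p\in\Omega}\in S_n$ lift to $S_m$. For every $p$-subgroup $P\neq1$ there is a unique $x_P\in X^P$ whose section is conjugate to $s_p|_P$. If $P$ is normal then $G$ acts compatibly on $X^P$ and on the classes of sections of $P$, and it fixes the class of $s_p|_P$. So $x_P\in X^G$ by uniqueness; this step is taken from \cite{Pa2}. Now every Sylow subgroup has a fixed point, hence is cyclic. By Burnside's theorem $G$ is solvable, so a minimal normal subgroup has prime order. Therefore $X^G\neq\emptyset$, and $G$ is cyclic.

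Write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup, and put $x=x_P\in X^G$. After conjugation $s_p$ and $s_x$ agree on $P$. Their restrictions to $Q$ then split the same extension of $Q$ by a pro-$p$ group, namely the centraliser of $s_x(P)$ in the preimage of $Q$. By Schur--Zassenhaus they are conjugate under the kernel of this extension. Hence $s_p$ is conjugate to $s_x$.
\end{proof}

\section{The section conjecture for truncated group rings}

\begin{notn} In Sections 3--6 the group $G$ is a $p$-group. Let $\Pi$ be the pro-$p$ completion of $\pi_1(X)$, let $\Lambda=\Zp[[\Pi]]$, and let $J$ be its augmentation ideal. Put
$$\Pi_n=\Pi/[\Pi]_n,\quad L_n=[\Pi]_{n-1}/[\Pi]_n,\quad U_n=J^n/J^{n+1},\quad V=L_1=H_1(X,\Zp).$$
The $L_n$ and $U_n$ are $G$-modules. Let $\omega=\sum_{i=1}^g(a_i\otimes b_i-b_i\otimes a_i)\in V\otimes V$ be the invariant tensor dual to the intersection form.

By Labute \cite{La} the Lie algebra $\bigoplus L_n$ is torsion-free, and it is the quotient of the free Lie algebra on $V$ by the ideal generated by $\omega$. Its enveloping algebra is torsion-free and maps onto $U=\bigoplus U_n$. This map is a rational isomorphism by Quillen \cite{Qu}, hence an isomorphism. So $U=T(V)/(\omega)$ and $L_n\subseteq U_n$. For $k\geq1$ the Koszul sequence
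\begin{equation}\label{kos}
0\longrightarrow U_{k-2}\stackrel{\omega}{\longrightarrow}V\otimes U_{k-1}\longrightarrow U_k\longrightarrow0
\end{equation}
is exact. Indeed it is right exact, and the ranks add up because the words not containing $b_ga_g$ form a basis of $U$.
\end{notn}

\begin{defn}\label{lin} Let $s$ be a section of level $m$. For finite $k\leq m$ let $\cP_k$ be $\Lambda/J^{k+1}$, where an element $\gamma\in\Gamma$ above $g\in G$ acts by $u\mapsto\gamma us(g)^{-1}$. We say that $s$ is \emph{linearly conjugate to $s_x$ at level $k$} if $s_x(G)$ fixes an element $u\in\cP_k$ of augmentation $1$.

Here is a more explicit form. Given $x\in X^G$ we let $G=\langle\sigma\rangle$ act on $\Pi$ and $\Lambda$ through $s_x$, and we put $D=\sigma-1$ and $N=\sum_{g\in G}g$. If $s(\sigma)=b\,s_x(\sigma)$, the condition reads
\begin{equation}\label{ub}
\sigma(u)\equiv ub\pmod{J^{k+1}}.
\end{equation}
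Conjugating $s$ by $z$ replaces $(b,u)$ with $(zb\sigma(z)^{-1},uz^{-1})$. If $s$ agrees with $s_x$ at level $k-1$, their difference at level $k$ is a class in $H^1(G,L_k)$. If this class vanishes in $H^1(G,U_k)$, then (\ref{ub}) has a solution $u\in1+J^k$.
\end{defn}

\begin{notn} Let $R$ be the finite set of points of $X$ with non-trivial stabiliser. Choose a $G$-invariant triangulation in which the points of $R$ are vertices and all other simplices are permuted freely. Let $C_k$ be the chain complex of $X$ with coefficients in the equivariant local system $\cP_k$, and let $K_k$ be the kernel of the augmentation $C_k\to\Zp$. These are bounded complexes of $G$-modules. Free orbits of simplices do not contribute to Tate hypercohomology, so
\begin{equation}\label{loc}
\hH^*(G,C_k)=\hH^*\Big(G,\bigoplus_{x\in R}\cP_{k,x}\Big).
\end{equation}
For $x\in X^G$ the fibre $\cP_{k,x}$ is $\cP_k$ with $G$ acting through $s_x$.
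\end{notn}

\begin{lemma}\label{ghost} Whenever these complexes are defined, the map $\hH^i(G,K_{k+2})\to\hH^i(G,K_k)$ is zero. If $\hH^{i+1}(G,U_{k+2})=0$, then already $\hH^i(G,K_{k+1})\to\hH^i(G,K_k)$ is zero.
\end{lemma}
\begin{proof} Filter $\cP_k$ by the powers of $J$. The first page of the spectral sequence for $H_*(C_k)$ is $\bigoplus_{j\leq k}H_*(X)\otimes U_j$, and its differentials are the maps in (\ref{kos}). So the second page consists of $\Zp$ in degree $0$, the quotient $U_{k+1}$ of $V\otimes U_k$ in degree $1$, and $U_k$ in degree $2$. There is no room for further differentials. Thus the homology of $K_k$ is $H_1=U_{k+1}$, $H_2=U_k$, and we have a natural exact sequence
$$\hH^{i+2}(G,U_k)\longrightarrow\hH^i(G,K_k)\longrightarrow\hH^{i+1}(G,U_{k+1}).$$
Both homology groups come from the subsystem $U_k=\ker(\cP_k\to\cP_{k-1})$. So the transition maps vanish on the two outer terms. Consequently one transition map sends the middle term into the image of the left term, and one transition map kills that image. Both claims follow.
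\end{proof}

\begin{prop}\label{linsc} Let $n\geq0$. Suppose that $s$ has level $n+2$, or that $s$ has level $n+1$ and $H^2(G,U_{n+2})=0$. Then there is an $x\in X^G$ such that $s$ is linearly conjugate to $s_x$ at level $n$.
\end{prop}
\begin{proof} The boundaries of $1\in\hH^0(G,\Zp)$ in the groups $\hH^1(G,K_k)$ are compatible. By Lemma \ref{ghost} the one for $k=n$ vanishes, so $1$ lifts to $\hH^0(G,C_n)$. By (\ref{loc}) there is an invariant family $(u_x)_{x\in R}$, with $u_x\in\cP_{n,x}$, whose augmentations add up to $1$ modulo $p$. An orbit with more than one element contributes a multiple of $p$ to this sum. Hence the augmentation of $u_x$ is a unit for some $x\in X^G$, and we divide by it.
\end{proof}

\begin{prop}\label{inj} The map $s^2$ is injective, and $s^\infty$ is bijective.
\end{prop}
\begin{proof} Suppose that $s^2(x)=s^2(y)$ with $x\neq y$, and take $s=s_x$. There are invariants $u_x\in\cP_{2,x}$ and $u_y\in\cP_{2,y}$ of augmentation $1$. The class of $u_x-u_y$ comes from $\hH^0(G,K_2)$, so it vanishes in $\hH^0(G,C_0)=\hH^0(G,\Zp[R])$ by Lemma \ref{ghost}. But its image there is $x-y$, which is not a norm. So $s^n$ is injective for $2\leq n\leq\infty$.

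Let $s$ have level $\infty$. Since $X^G$ is finite, a single point $x$ satisfies Proposition \ref{linsc} for all $n$. By compactness there is a $u\in\Lambda$ of augmentation $1$ invariant under $u\mapsto s_x(g)us(g)^{-1}$. We conclude by Coleman's argument \cite{Co}. The same formula defines an action of $G$ on every finite characteristic quotient of $\Pi$. The coefficients of the image of $u$ are constant on orbits and have sum $1$, so there is a fixed element. By compactness there is a fixed element in $\Pi$, and it conjugates $s$ to $s_x$.
\end{proof}

\section{The $2$-nilpotent section conjecture}

We will use the following results of P\'al for groups of prime order \cite[Proposition 4.4, Theorem 4.7]{Pa2}. If $X^G=\emptyset$ then $S_1=\emptyset$. Otherwise the map induced by $y-x\mapsto s^1(y)-s^1(x)$, from the degree zero part of $\Fp[X^G]$ to $H^1(G,V)$, is onto, and its kernel is spanned by one element, whose support is all of $X^G$. In particular $s^1$ is injective unless $|X^G|=2$.

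\begin{lemma}\label{V} Suppose that $X^G\neq\emptyset$. Then $|X^G|\geq2$, and $|X^G|$ is even if $p=2$. Let $x\neq y$ be fixed points and let $B=R\setminus\{x,y\}$. There is an exact sequence
$$0\longrightarrow\Zp[B]\longrightarrow F\longrightarrow V\longrightarrow0$$
in which $F$ is a free $\Zp[G]$-module.
\end{lemma}
\begin{proof} The group $G$ is cyclic, and the local monodromies of $X\to X/G$ have product $1$. The fixed points correspond to the monodromies which are non-trivial in $G/G^p$. This gives the first claims.

Let $Y$ be the complement of $R\setminus\{x\}$ in $X$, and let $F=H_1(Y,\Zp)$. It is the only homology group of the chain complex of $(Y,x)$, which is equivalent to a bounded complex of free $\Zp[G]$-modules. So $F$ is cohomologically trivial and torsion-free, hence free. The kernel of $F\to V$ is generated by the loops around the punctures, with the single relation that their sum is zero. We use it to eliminate the loop around $y$.
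\end{proof}

By dimension shifting, for every subgroup $H\leq G$ we have
\begin{equation}\label{shift}
\hH^i(H,V^{\otimes k})\cong\hH^{i+k}(H,\Zp[B^k]).
\end{equation}
This group is zero when $i+k$ is odd. When $i+k$ is even, periodicity identifies it with the group of $H$-invariant families $(a_t)_{t\in B^k}$ with $a_t\in\mathbb Z/|H_t|$, where $H_t$ is the stabiliser of $t$. Up to sign, cup products are given by $(a\cup b)_{(t,t')}=a_tb_{t'}$.

\begin{lemma}\label{U} Suppose that $X^G\neq\emptyset$.

\textup{(a)} If $|X^G|\geq3$ then $H^1(G,U_2)=0$.

\textup{(b)} If $|X^G|=3$ then $H^2(G,U_2)$ is killed by $|G|/p$.

\textup{(c)} If $|X^G|\neq3$ then $H^2(G,U_3)=0$.
\end{lemma}
\begin{proof} If $|X^G|\geq3$ then $B^G\neq\emptyset$, so $H^1(G,V)$ has exponent $|G|$. Cup product with $[\omega]\in\hH^0(G,V^{\otimes2})$ followed by contraction with the intersection form is $\pm1$ on this group. Hence $[\omega]$ has order $|G|$. As $H^1(G,V^{\otimes2})=0$, the sequence $0\to\Zp\omega\to V^{\otimes2}\to U_2\to0$ gives (a), and it identifies $H^2(G,U_2)$ with $\hH^0(G,V^{\otimes2})/\langle[\omega]\rangle$. If $|B^G|=1$ then $\hH^0(G,V^{\otimes2})$ is the sum of $\mathbb Z/|G|$ and a group killed by $|G|/p$. An element of maximal order generates a direct summand, so (b) follows.

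For (c) we use the exact sequence $0\to V\oplus V\to V^{\otimes3}\to U_3\to0$, whose first map is $(a,b)\mapsto a\otimes\omega+\omega\otimes b$. Since $H^2(G,V^{\otimes3})=0$, we must show that this map is injective on $H^3$. Let $(a,b)$ be in the kernel, and let $c\in H^1(H,V)$ for a subgroup $H$. Restrict to $H$, multiply by $c$, and contract $c$ with the middle factor. We get $a\cup c=\pm c\cup b$.

Given $t\in B$, take $H=G_t$. There is a $t'\neq t$ in $B^H$: if $H\neq G$ take another point of the orbit of $t$, and otherwise use $|B^G|\neq1$. Let $c$ be the characteristic function of $t'$. Evaluating at $(t,t')$ and at $(t',t)$ gives $a_t=b_t=0$ in $\mathbb Z/|G_t|$.
\end{proof}

\begin{prop}\label{col2} Let $n\leq2$. A section of level $n$ which is linearly conjugate to $s_x$ at level $n$ is conjugate to $s_x$.
\end{prop}
\begin{proof} Let $b,u$ be as in (\ref{ub}). There is a $z\in\Pi$ with $z\equiv u$ modulo $J^2$, so after conjugation we have $u\in1+J^2$. This settles the case $n=1$. For $n=2$ it shows that $b\in L_2$ and that the class of $b$ vanishes in $H^1(G,U_2)$. Hence its boundary in $H^2(G,\Zp\omega)$ vanishes, and the class comes from $H^1(G,\bigwedge^2V)$.

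Put $M=\Zp[B]$. Lemma \ref{V} gives an exact sequence
$$\textstyle0\longrightarrow M'\longrightarrow M\otimes F\longrightarrow\bigwedge^2F\longrightarrow\bigwedge^2V\longrightarrow0,$$
where $M'$ is the module of symmetric tensors in $M\otimes M$. This is a permutation module, so $H^3(G,M')=0$. As $M\otimes F$ is free, the class of $b$ comes from $H^1(G,\bigwedge^2F)$.

If $p$ is odd then $\bigwedge^2F$ is free and we are done. If $p=2$ then $H^1(G,\bigwedge^2F)=\ker N/\operatorname{im}D$ is generated by the elements $e\wedge\iota e$, where $e$ runs through a $\Zp[G]$-basis of $F$ and $\iota$ is the involution of $G$. Pairing $g$ with $g^{-1}$ we see that $e\wedge\iota e\equiv e\wedge Ne$ modulo the image of $D$. Let $\gamma\in\Pi$ lift the image of $e$ in $V$, and put $z=\gamma\,\sigma(\gamma)\cdots\sigma^{|G|-1}(\gamma)$. Then $\sigma(z)=\gamma^{-1}z\gamma$, so $z^{-1}\sigma(z)$ is the image of $\pm e\wedge Ne$ in $L_2$. The elements of $L_2$ of the form $z^{-1}\sigma(z)$ with $z\in\Pi_2$ form a subgroup containing $DL_2$. Therefore $b$ has this form, as required.
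\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\textup{(a), (b)}] For $p$-groups combine Propositions \ref{linsc}, \ref{inj} and \ref{col2}. Then apply Proposition \ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] If $X^G=\emptyset$ then $S_2=\emptyset$ by Proposition \ref{linsc} with $n=0$. So let $X^G\neq\emptyset$. Propositions \ref{linsc} and \ref{col2} with $n=1$ give (b). Together with Lemma \ref{U}(c) they also give (c) when $|X^G|\neq3$.

Let $|X^G|\geq4$. By (c) a section of level $2$ agrees at level $1$ with some $s_x$, after conjugation. By Lemma \ref{U}(a) it is linearly conjugate to $s_x$ at level $2$. Now (a) follows from Propositions \ref{col2} and \ref{inj}.

Finally let $|X^G|=3$, so that $p$ is odd. Identify $S_1$ with $H^1(G,V)$ by means of a fixed point. If $|G|=3$ this group has three elements, and all of them are geometric. Let $|G|>3$ and put $m=|G|/p$. The obstruction $\delta:H^1(G,V)\to H^2(G,L_2)$ to lifting satisfies $\delta(a+a')=\delta(a)+\delta(a')+a\vee a'$ for a bilinear map $\vee$; see \cite{Za} and \cite[Proposition 6.3]{Pa2}. Since $L_2$ is a direct summand of $U_2$ and $m$ is odd, Lemma \ref{U}(b) gives
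$$\textstyle\delta(ma)=m\delta(a)+\binom m2a\vee a=0.$$
So the subgroup $mH^1(G,V)$, which has order $p$ by (\ref{shift}), lifts to $S_2$. If $m=1$ it has more than three elements. If $m>1$ its elements restrict to zero on the subgroup of order $p$. The map $s^1$ for that subgroup is injective, so the non-zero elements are not geometric.
\end{proof}

\section{A truncated Coleman lemma for groups of prime order}

In this section and the next, $G=\langle\sigma\rangle$ has order $p$. We extend Proposition \ref{col2} to all levels.

\begin{thm}\label{col} For every $n\geq1$, a section of level $n$ which is linearly conjugate to $s_x$ at level $n$ is conjugate to $s_x$.
\end{thm}

\begin{notn}\label{kun} We write $\cH(M)$ for the Tate cohomology of a $G$-module $M$, graded by parity using periodicity. Its even part is $\ker D/\operatorname{im}N$ and its odd part is $\ker N/\operatorname{im}D$. Every $\Zp[G]$-lattice is a direct sum of copies of $\Zp$, $\Zp[G]$ and $I=\Zp[G]/(N)$; see \cite[\S34]{CR}. By dimension shifting it follows that the cup product $\cH(M)\otimes_{\Fp}\cH(M')\to\cH(M\otimes M')$ is an isomorphism for all lattices $M,M'$. We call this the K\"unneth formula.
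\end{notn}

\begin{defn}\label{elem} Consider Hopf algebras $E$ over $\Fp$ graded by a weight in $\mathbb N$ and by a parity which governs the signs, with $\Fp$ in weight zero. We call $E$ \emph{elementary} if it is graded commutative and generated by finitely many primitive elements.

We recall the structure of such an algebra (compare \cite[\S6]{MM}). Let $P$ be its space of primitives. The monomials in a homogeneous basis of $P$, with exponents less than $p$ for even elements and less than $2$ for odd ones, form a basis of $E$. They span because $P$ is closed under $p$-th powers, and the iterated reduced coproducts show that they are independent. Two consequences follow. A non-zero odd primitive is never decomposable, that is, a sum of products of elements of positive weight. A graded subspace of $P$ which generates $E$ and is closed under $p$-th powers equals $P$.
\end{defn}

\begin{lemma}\label{hopf} Let $E$ be elementary. Let $d$ be an odd differential on $E$, homogeneous of positive weight, which is a derivation and a coderivation.

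\textup{(a)} An odd primitive which is a boundary is the boundary of a primitive.

\textup{(b)} The homology $H(E)$ is elementary, and each of its even primitives is the class of a primitive cycle of $E$.
\end{lemma}
\begin{proof} (a) Let $c=d(\alpha+\beta)$ be an odd primitive, with $\alpha$ primitive and $\beta$ decomposable. Then $c-d\alpha$ is odd, primitive and decomposable, hence zero.

(b) The space $Z=P\cap\ker d$ contains $dP$ and all $p$-th powers of primitives. Choose a homogeneous basis of a complement of $Z$ in $P$; it is finite. Then $E$ is free over the subalgebra generated by $Z$, on the monomials in this basis with exponents bounded as above.

If $p$ is odd, each even basis element $y$ splits off a tensor factor of the complex $E$, spanned by the $y^a(dy)^b$ with $a<p$, $b<2$. The homology of this factor is spanned by $1$ and $y^{p-1}dy$. The latter class is odd, and it is primitive because its reduced coproduct is the boundary of $\sum_{0<a<p}\frac1p\binom pa y^a\otimes y^{p-a}$.

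Let $y_1,\dots,y_m$ be the remaining basis elements (all of them if $p=2$), and let $b_i=dy_i$. The remaining tensor factor is the Koszul complex of $b_1,\dots,b_m$ over a Hopf subalgebra $E'$ generated by elements of $Z$. By Definition \ref{elem}, $E'$ is free over the Hopf subalgebra $K=\Fp[T_1,\dots,T_m]/\mathfrak a$ generated by the $b_i$. So the homology of this factor is $E'\otimes_K\operatorname{Tor}^{\Fp[T]}_*(K,\Fp)$.

Again by Definition \ref{elem}, the ideal $\mathfrak a$ is generated by homogeneous additive polynomials. Decomposing the primitives of $K$ into cyclic modules under the $p$-th power map, we see that $K$ is a tensor product of polynomial and truncated polynomial rings in one variable. Hence $\mathfrak a$ is generated by a regular sequence, and the Tor algebra is the exterior algebra on $\operatorname{Tor}_1$ (see \cite{Ta}). The latter is spanned by the cycles
$$\theta=\sum_{i,j}\lambda_{ij}b_i^{p^j-1}y_i,\qquad\text{where }\sum_{i,j}\lambda_{ij}T_i^{p^j}\in\mathfrak a\text{ is homogeneous}.$$
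The $b_i$ are linearly independent, so a non-zero relation of this kind involves a $p$-th power. It is therefore even, and $\theta$ is odd. The element $\Delta\theta$ is a cycle of degree one in the tensor square of the Koszul complex of $K$, whose first homology is $\operatorname{Tor}_1\otimes1+1\otimes\operatorname{Tor}_1$. Applying the counits shows that the class of $\theta$ is primitive.

Thus $H(E)$ is generated by the image of $Z$ and by odd primitive classes of the two kinds above. (For $p=2$ the product of $E$ differs from the exterior product by terms of lower degree in the $y_i$, so this follows by induction on that degree.) The span of these generators is closed under $p$-th powers, since for $p=2$ the element $\theta^2$ is homologous to $\sum_i\lambda_{i0}y_i^2\in Z$. Finally $Z$ is finitely generated under $p$-th powers, because $P$ is. So $H(E)$ is elementary and this span is its space of primitives.
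\end{proof}

\begin{lemma}\label{univ} Let $G$ permute cyclically the generators $1+Y_0,\dots,1+Y_{p-1}$ of a free pro-$p$ group $\Phi$. Let $\mathfrak j$ be the augmentation ideal of $\Zp[[\Phi]]=\Zp\langle\langle Y_0,\dots,Y_{p-1}\rangle\rangle$, and let $q=p^j$ with $j\geq0$. There is a $z\in\Phi$ of the form
$$z=1+v+Na,\qquad v\in\mathfrak j^{pq},\quad a\in\mathfrak j,$$
such that, when the variables are made to commute, the part of $v$ of degree $pq$ becomes $(Y_0\cdots Y_{p-1})^q$ plus a norm.
\end{lemma}
\begin{proof} Work modulo terms of degree at least $pq$, and put $\lambda=q\sum_i\log(1+Y_i)$. The coefficients $\pm q/k$ are integral for $k<pq$ and divisible by $p$ for $k<q$. So $\lambda=p\lambda'+\lambda''$ with $\lambda'\in\mathfrak j$ and $\lambda''\in\mathfrak j^q$. For $k\geq p$ it follows that $\lambda^k$ is divisible by $p^{k-p+1}$. Since the valuation of $k!$ is at most $(k-1)/(p-1)\leq k-p+1$, the element $\exp\lambda$ is integral.

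It is the image of some $z\in\Phi$, by successive approximation. Indeed, for any $z$ the leading term of $\exp(\lambda)z^{-1}-1$ is a Lie polynomial by the Campbell--Hausdorff formula. It has integral coefficients, so it lies in the free Lie algebra over $\Zp$ and is the leading term of an element of $\Phi$.

As $\lambda$ is invariant and $\mathfrak j/\mathfrak j^{pq}$ is a free $\Zp[G]$-module, $z$ has the stated form. Its image in the abelianisation of $\Phi$ is $\prod_i(1+Y_i)^q$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{col}]
\emph{Step 1: a filtration.} Let $A=\Zp[[\Pi_n]]$ and $L=L_1\oplus\dots\oplus L_n$. Give $g-1$ the weight $w_i=(n+1)i-1$ for $g\in[\Pi_n]_{i-1}$. Let $A_k$ be the closed span of the products of such elements of total weight at least $k$. Then $A_1$ is the augmentation ideal, and $J^{n+1}$ maps into $A_{w_n+1}$.

Since $w_i+w_j<w_{i+j}$, the ring $\gr A$ is commutative, and we have a surjection $\Sym L\to\gr A$. It is an isomorphism. To see this, map $A$ to the completed enveloping algebra of the Mal'cev Lie algebra of $\Pi_n$ over $\mathbb Q_p$, filtered by the same weights. Its associated graded ring is $\Sym(L\otimes\mathbb Q_p)$ by Poincar\'e--Birkhoff--Witt, and the composite map is the inclusion. The coproduct of $A$ respects the filtration, and $L$ is primitive in $\gr A$.

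\emph{Step 2: the spectral sequence.} The filtration gives a spectral sequence $(E_r,d_r)$ in Tate cohomology, with $E_1=\cH(\Sym L)$. The even part of $E_r$ of weight $k$ consists of the $v\in A_k$ with $Dv\in A_{k+r}$, modulo those lying in $A_{k+1}+NA_{k-r+1}$, and $d_r[v]=[Dv]$. For the odd part exchange $D$ and $N$. Cup products pair the spectral sequences of filtered modules, and the K\"unneth formula passes from $E_1$ to every page. So each $E_r$ is a Hopf algebra, and $d_r$ is a derivation and a coderivation.

For $y\in L_i$ let $\Nm y\in E_1$ be the class of $\prod_{g\in G}gy$. It is primitive, because the mixed terms of its coproduct form a norm. The monomial basis shows that $\cH(\Sym\Zp[G])=\Fp[\Nm y]$, where $y$ generates $\Zp[G]$. The ring $\Sym I$ is the quotient of $\Sym\Zp[G]$ by $Ny$, and multiplication by $Ny$ is zero in cohomology. So $\cH(\Sym I)$ is generated over $\Fp[\Nm y]$ by $1$ and $\cH(I)$. By the K\"unneth formula $E_1$ is elementary, and it is generated by $\cH(L)$ and the classes $\Nm y$. The $p$-th power of a homogeneous class in $\cH(L)$ is zero or of the form $\Nm y$. Therefore the even primitives of $E_1$ are spanned by the classes of $L^G$ and the $(\Nm y)^{p^j}$. By Lemma \ref{hopf} every $E_r$ is elementary.

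\emph{Step 3: representing classes by group elements.} For $1\leq k\leq t$ let $Z(k,t)$ be the set of $z\in\Pi_n$ of the form
$$z=1+v+Na,\qquad v\in A_k,\quad Dv\in A_t,\quad a\in A_1.$$
If $t>k$ we say that $z$ \emph{represents} $[v]\in E_{t-k}$. Let $\partial z$ be the class of $Dz=Dv$ in $\gr_tA$. It is also the class of $z^{-1}\sigma(z)-1$, so it lies in $L$.

Let $z'=1+v'+Na'$ be another element of $Z(k,t)$. The differences $v\cdot Na'-N(va')$ and $Na\cdot v'-N(av')$ lie in $A_{t+1}$. Hence
$$zz'=1+v''+Na'',\qquad v''\equiv v+v'+vv'\pmod{A_{t+1}}.$$
So $zz'\in Z(k,t)$, we have $\partial(zz')=\partial z+\partial z'$, and $zz'$ represents $[v]+[v']$. We prove the following two claims for all $k\geq1$ by induction on $r\geq1$.
\begin{itemize}
\item[$(\mathrm A_r)$] Every even primitive of weight $k$ in $E_r$ is represented by an element of $Z(k,k+r)$.
\item[$(\mathrm B_r)$] Let $t=k+r-1$. If $v\in A_k$, $Dv\in A_t$, and the class $c$ of $Dv$ in $\gr_tA$ lies in $L$, then $c=\partial z$ for some $z\in Z(k,t)$.
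\end{itemize}

The class of an element of $L_i^G$ is represented by any lift to $\Pi_n$. The class $(\Nm y)^q$ is represented by the image of the element of Lemma \ref{univ} under the equivariant homomorphism $\Phi\to\Pi_n$ sending $1+Y_0$ to a lift of $y$. This proves $(\mathrm A_1)$. In $(\mathrm B_1)$ we have $c\in DL$, since $L$ is a direct summand of $\Sym L$, and we take for $z$ a lift of a preimage.

Assume $(\mathrm A_r)$ and $(\mathrm B_r)$, and let $t=k+r$. Let $v,c$ be as in $(\mathrm B_{r+1})$. The class of $c$ in $E_r$ is an odd primitive, and it equals $d_r[v]$. By Lemma \ref{hopf}(a) it equals $d_r\alpha$ for a primitive $\alpha$, which is represented by some $z\in Z(k,t)$. Then $c-\partial z$ vanishes in $E_r$, so it is the class of $Dv'$ with $v'\in A_{k+1}$. By $(\mathrm B_r)$ it equals $\partial z'$ with $z'\in Z(k+1,t)$. So $c=\partial(zz')$, which proves $(\mathrm B_{r+1})$.

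By Lemma \ref{hopf}(b) an even primitive of weight $k$ in $E_{r+1}$ is the class of a primitive cycle $\alpha\in E_r$. Let $z\in Z(k,t)$ represent $\alpha$. Then $\partial z$ vanishes in $E_r$, so as before there is a $z'\in Z(k+1,t)$ with $\partial z'=-\partial z$. The product $zz'$ lies in $Z(k,t+1)$ and represents the class of $\alpha$. This proves $(\mathrm A_{r+1})$.

\emph{Step 4: conclusion.} Let $b,u$ be as in (\ref{ub}), and suppose that $b\in[\Pi_n]_{i-1}$ with $i\leq n$. Then $D(u-1)\equiv b-1$ modulo $A_{w_i+1}$. By $(\mathrm B_{w_i})$ with $k=1$ there is a $z\in\Pi_n$ with $z^{-1}\sigma(z)\equiv b$ modulo $[\Pi_n]_i$. After conjugation by $z$ we have $b\in[\Pi_n]_i$. After $n$ steps $b=1$.
\end{proof}

\section{The $n$-nilpotent section conjecture for groups of prime order}

\begin{notn} Suppose that $\nu=|X^G|\geq2$. Put $W_k=\cH(U_k)$. By the K\"unneth formula $W=\bigoplus W_k$ is a Hopf algebra, and the image of $\cH(L_k)$ consists of primitives. By (\ref{shift}) the space $W_1$ is odd of dimension $\nu-2$. Write $[\omega]=\sum h_i\otimes h_i'\in W_1\otimes W_1$, where $(h_i)$ is any basis. Then $(h_i')$ is also a basis, by the contraction argument in the proof of Lemma \ref{U}. From (\ref{kos}) we get a periodic exact sequence
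\begin{equation}\label{les}
W_{k-2}\stackrel{\mu}{\longrightarrow}W_1\otimes W_{k-1}\longrightarrow W_k\stackrel{\kappa}{\longrightarrow}W_{k-2}\stackrel{\mu}{\longrightarrow}\cdots.
\end{equation}
Here $\mu(a)=\sum h_i\otimes h_i'a$, the second map is multiplication, and $\kappa$ is odd and right $W$-linear up to sign.
\end{notn}

\begin{lemma}\label{W}
\textup{(a)} If $\nu\geq4$ then $W_k$ has the parity of $k$, and every proper subspace of $W_1$ freely generates a subalgebra of $W$.

\textup{(b)} There is no non-zero odd primitive in $W_k$ if $\nu\in\{3,4\}$ and $k\geq2$, or if $\nu=2$ and $k\geq3$.
\end{lemma}
\begin{proof} (a) We show by induction on $k$ that $H\otimes W_{k-1}\to W_k$ is injective for every proper subspace $H\subset W_1$. Choose $(h_i)$ to contain a basis of $H$. An element of the kernel has the form $\mu(a)$, and $h_i'a=0$ whenever $h_i\notin H$. The induction hypothesis for the line spanned by $h_i'$ gives $a=0$. This proves the freeness, and it shows that $\mu$ is injective. Hence $\kappa=0$ and $W=T(W_1)/([\omega])$.

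(b) In each case we show that the component $W_k\to W_1\otimes W_{k-1}$ of the coproduct, or $W_k\to W_2\otimes W_{k-2}$ when $\nu=2$, is injective on odd elements.

Let $\nu=4$. As $\omega$ is antisymmetric and $W_1$ is odd, the tensor $[\omega]$ is symmetric. For $p=2$ its diagonal entries vanish, because then $\bigwedge^2I=0$. So after extending scalars we may assume $[\omega]=e\otimes f+f\otimes e$. Then the $e^af^b$ form a basis of $W$, and $e^2,f^2$ are primitive. For $a+b$ odd the component of $\Delta(e^af^b)$ is $e\otimes e^{a-1}f^b$ or $f\otimes e^af^{b-1}$, according as $a$ or $b$ is odd. These elements are independent.

Let $\nu=3$ and $W_1=\Fp e$. By induction (\ref{les}) shows that $W_{3j}$ is an even line, that $W_{3j+1}=eW_{3j}$ is an odd line, and that $W_{3j+2}=0$. For $a\in W_{3j}$ the component of $\Delta(ea)$ is $e\otimes a$, since $W_{3j-1}=0$.

Let $\nu=2$. Then $W_1=0$ and $\kappa$ is bijective. So $W=\Fp[w]$ for an odd primitive $w\in W_2$. As $w^2$ is primitive, the component of $\Delta(w^{2j+1})$ is $w\otimes w^{2j}$.
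\end{proof}

\begin{lemma}\label{two} If $\nu=2$ then $|S_1|=1$. If moreover $p$ is odd, then $H^2(G,L_i)=0$ for $i\leq3$, and $|S_2|=p$.
\end{lemma}
\begin{proof} The module $V$ is free by Lemma \ref{V}, so $|S_1|=1$. Let $p$ be odd. Then $\bigwedge^2V$ is free, so $H^1(G,L_2)\cong H^2(G,\Zp)\cong\Fp$ and $H^2(G,L_2)=0$. The Jacobi identity and $\omega$ give an exact sequence
$$\textstyle0\longrightarrow\bigwedge^3V\oplus V\longrightarrow V\otimes\bigwedge^2V\longrightarrow L_3\longrightarrow0.$$
The middle term is free and the left term is a permutation module, so $H^2(G,L_3)=0$. Finally $S_2$ is the quotient of $H^1(G,L_2)$ by a subgroup, and it has at least two elements by Proposition \ref{inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}] For $\nu=0$ all the sets are empty, so let $\nu\geq2$. The claims for $n=1$ follow from $|S_1|=p^{\nu-2}$ and the injectivity of $s^1$ for $\nu\neq2$. For $n\geq2$ only surjectivity is in question. By Definition \ref{lin} and Theorem \ref{col} we have:
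\begin{itemize}
\item[$(*)$] If $W_n$ has no non-zero odd primitive, then every element of $S_n$ with geometric image in $S_{n-1}$ is geometric.
\end{itemize}

Let $\nu\geq4$ and let $n$ be even. By Lemma \ref{W}(a) we have $H^2(G,U_{n+1})=0$. So the image of $S_n\to S_{n-1}$ is geometric by Proposition \ref{linsc} and Theorem \ref{col}. As $W_n$ is even, $s^n$ is onto by $(*)$. For $\nu=4$, Lemma \ref{W}(b) and $(*)$ extend this to all $n\geq2$.

Let $\nu=3$. By Lemma \ref{W}(b) and $(*)$, an element of $S_n$ is geometric if its image in $S_1$ is. So the claim follows from Theorem \ref{B}(b), (c).

Let $\nu=2$. In the same way an element of $S_n$ is geometric if its image in $S_2$ is. Hence $s^n$ is onto for $n\geq4$ by Theorem \ref{A}(a). For odd $p$, Lemma \ref{two} gives $|S_3|\geq|S_2|>2$. For $p=2$ let $X^G=\{x,y\}$. The differences of a section of level $2$ from $s_x$ and from $s_y$ have distinct images in $W_2\cong\mathbb F_2$, because $s_x$ and $s_y$ are not conjugate. One of the images is zero, so the section is geometric.

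It remains to treat $\nu\geq5$ and $n=2j+1\geq3$. Let $x,y_1,y_2$ be distinct fixed points, and let $G$ act on $\Pi$ through $s_x$. The classes $e_i=s^1(y_i)-s^1(x)\in W_1$ are independent, so they generate a free subalgebra by Lemma \ref{W}(a). The extensions $0\to U_{k+1}\to J^k/J^{k+2}\to U_k\to0$ define an odd derivation $d$ of $W$. The cochain $\beta_g=s_{y_i}(g)s_x(g)^{-1}-1$ satisfies $\beta_{gh}=\beta_g+g\beta_h+\beta_g\cdot g\beta_h$, so $de_i=-e_i^2$ and $d(e_1^2)=0$.

Cup products and Lie brackets give a class $c\in H^1(G,L_n)$ with image $\ad(e_1)^{2j}(e_2)=\ad(e_1^2)^j(e_2)$ in $W_n$. If the section $c\,s_x$ lifted to level $n+1$, then $c$ would lift to $H^1(G,[\Pi]_{n-1}/[\Pi]_{n+1})$. This module maps to $J^n/J^{n+2}$ by $\gamma\mapsto\gamma-1$, so $d$ would kill the image of $c$. But $d$ sends it to $-\ad(e_1^2)^j(e_2^2)\neq0$. So this section is not geometric.
\end{proof}

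\section{On the optimality of the results}

\begin{proof}[Proof of Theorem \ref{A}\textup{(c)}] Let $p$ be an odd prime and let $G$ be the dihedral group of order $2p$, generated by two reflections $\tau,\tau'$. Let $X\to\mathbb P^1$ be a $G$-cover with local monodromies $\tau,\tau,\tau,\tau',(\tau\tau')^{-1}$. Then $X$ has genus $p$, and $X^G=\emptyset$ since $G$ is not cyclic. The subgroup $C$ of order $p$ has exactly two fixed points, so the map $s^1$ for $C$ is not injective by Lemma \ref{two}.

By the same lemma $H^2(G,L_i)\subseteq H^2(C,L_i)=0$ for $i\leq3$ at the prime $p$. Hence $S^p_3\neq\emptyset$. At the prime $2$ we use $T=\langle\tau\rangle$, which has a fixed point $x$. Since $T\cap gTg^{-1}=1$ for $g\notin T$, the double coset formula shows that restriction $H^i(G,M)\to H^i(T,M)$ is bijective for $i>0$ and every $\mathbb Z_2[G]$-module $M$. Suppose that a pro-$2$ section of level $n-1$ restricts to $s_x$ on $T$. By the case $i=2$ it lifts to level $n$. By the case $i=1$ the lift can be chosen so that its restriction is conjugate to $s_x$. By induction $S^2_n\neq\emptyset$ for all $n$. So $S_3=S_3^2\times S_3^p$ is non-empty.
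\end{proof}

\begin{proof}[Proof of Theorem \ref{D}] Theorem \ref{C} covers odd $n$ (take a hyperelliptic involution in genus two) and $n=2$ (take the action of $C$ in the previous proof). Otherwise write $n=pw$ with $p$ prime and $w$ even. Let $G=\langle\sigma\rangle$ have order $p^2$, and let $C=\langle\sigma^p\rangle$. Let $X\to\mathbb P^1$ be a $G$-cover with local monodromies
$$\sigma,\ \sigma^p,\dots,\sigma^p,\ \sigma^{-p},\dots,\sigma^{-p},\ \sigma^{-1},$$
where $\sigma^p$ and $\sigma^{-p}$ are each listed $w$ times. Then $X$ has genus $wp(p-1)$ and $|X^C|\geq4$.

Send each of the last $w+1$ standard generators of $\Gamma$ to the inverse of the generator in the mirror position. This retracts $\Gamma$, over $G$, onto the free product $G*C*\dots*C$ generated by the first $w+1$. The first factor is the section $s_x$ of a fixed point, and we let $G$ act through it. The kernel $\Psi$ of $G*C*\dots*C\to G$ is an equivariant retract of $\pi_1(X)$. It is the fundamental group of a graph with a central vertex and $w$ further orbits $G/C$ of vertices, each vertex being joined to the centre by $p$ edges. So $\Psi$ is the free product of $C$-stable subgroups $\Psi_{ij}$, where $i\in\mathbb Z/p$ and $1\leq j\leq w$, with $\sigma\Psi_{ij}=\Psi_{i+1,j}$. Each $I_{ij}=\Psi_{ij}^{\rm ab}\otimes\Zp$ is isomorphic to the $C$-module $I$ of Notation \ref{kun}.

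Let $\mathcal A$ be the tensor algebra of $\bigoplus I_{ij}$ modulo all tensors having two factors from the same $I_{ij}$. The retraction, followed by $\gamma\mapsto1+\overline\gamma$ on each $\Psi_{ij}$, gives an equivariant ring homomorphism $\Lambda\to\mathcal A$. It sends $J^k$ into degrees at least $k$, and so it kills $J^{n+1}$. We use it to regard linear forms on $\mathcal A$ as linear forms on $\Lambda$.

Since $w$ is even, the $C$-module $I_{01}\otimes\dots\otimes I_{0w}$ has a summand $\Zp$, by the K\"unneth formula. Choose a $C$-invariant element $\xi$ and a $C$-invariant linear form $h$ on it with $h(\xi)=1$. Extend $h$ by zero to the other components of $\mathcal A$. Let $f$ be the shuffle product of the forms $h\circ\sigma^{-i}$ for $i\in\mathbb Z/p$. It is a $G$-invariant form on the top degree part $\mathcal A_n$. The $p$ forms involve disjoint sets of factors, so by expanding products of the elements $1+\overline\gamma$, and by continuity,
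$$f(z)=\prod_{i\in\mathbb Z/p}h(\sigma^{-i}z)\qquad(z\in\Pi).$$
The module $\mathcal A_n$ is a direct sum indexed by the orderings of the pairs $(i,j)$, which $G/C$ permutes freely. So its $G$-invariants are transfers from $C$. Hence $f$ is divisible by $p$ on $(\Lambda/J^{n+1})^G$.

Let $\ell\in L_w^C$ be the left-normed bracketing of $\xi$, so that $h(\ell)=1$. Take the part of degree $p$ of the element $v$ of Lemma \ref{univ} for $q=1$. Its image under $D$ is a Lie polynomial, being the part of degree $p$ of $z^{-1}\sigma(z)$. The coefficients of its multilinear monomials add up to $1$ modulo $p$. Substituting $\sigma^i\ell$ for $Y_i$ we get an element $v'\in U_n$ with
$$c=Dv'\in L_n,\qquad f(v')\equiv1\pmod p.$$
Since $Nc=0$, the rule $\sigma\mapsto c\,s_x(\sigma)$ defines a section of level $n$.

Suppose that it is geometric. It agrees with $s_x$ at level $2$, so it is conjugate to $s_x$ by Proposition \ref{inj}. Thus $c=z^{-1}\sigma(z)$ for some $z\in\Pi_n$. Then $z-v'$ is invariant modulo $J^{n+1}$ and $z$ is invariant modulo $J^n$. Therefore
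$$h(z)^p=f(z)\equiv f(v')\equiv1\pmod p.$$
On the other hand apply Section 3 to the group $C$ and the section $s_x$. Since $n\geq w+2$, the element $z-1\in\cP_{w+1,x}$ is invariant, and it has augmentation zero. By Lemma \ref{W}(a) we have $H^1(C,U_{w+2})=0$. So Lemma \ref{ghost} and (\ref{loc}) show that $z-1$ is a norm for $C$ modulo $J^{w+1}$. The form $h$ is $C$-invariant and kills $1$ and $J^{w+1}$. Hence $h(z)\equiv0$ modulo $p$, a contradiction.
\end{proof}

\begin{thebibliography}{LLSS}
\bibitem[Br]{Br} W. Browder, \emph{On differential Hopf algebras}, Trans. Amer. Math. Soc. \textbf{107} (1963), 153--176.
\bibitem[BS]{BS} R. M. Bryant and R. St\"ohr, \emph{On the module structure of free Lie algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 901--934.
\bibitem[Co]{Co} D. B. Coleman, \emph{On the modular group ring of a $p$-group}, Proc. Amer. Math. Soc. \textbf{15} (1964), 511--514.
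\bibitem[CR]{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory}, Vol. I, Wiley, New York, 1981.
\bibitem[EW]{EW} H. Esnault and O. Wittenberg, \emph{Remarks on cycle classes of sections of the arithmetic fundamental group}, Mosc. Math. J. \textbf{9} (2009), 451--467.
\bibitem[La]{La} J. P. Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra \textbf{14} (1970), 16--23.
\bibitem[LLSS]{LLSS} W. Li, D. Litt, N. Salter and P. Srinivasan, \emph{Surface bundles and the section conjecture}, arXiv:2010.07331.
\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.
\bibitem[Pa1]{Pa1} A. P\'al, \emph{The real section conjecture and Smith's fixed point theorem for pro-spaces}, J. London Math. Soc. \textbf{83} (2011), 353--367.
\bibitem[Pa2]{Pa2} A. P\'al, \emph{On the nilpotent section conjecture for finite group actions on curves}, arXiv:1207.3530. Numbering refers to the version dated August 1, 2013.
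\bibitem[Qu]{Qu} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra \textbf{10} (1968), 411--418.
\bibitem[Ta]{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.
\bibitem[Wi]{Wi} K. Wickelgren, \emph{$2$-nilpotent real section conjecture}, Math. Ann. \textbf{358} (2014), 361--387.
\bibitem[Za]{Za} Yu. G. Zarhin, \emph{Noncommutative cohomology and Mumford groups}, Math. Notes \textbf{15} (1974), 241--244.
\end{thebibliography}
\end{document}
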